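# Algebras in combinatorial model categories are equivalent to algebras in presentable quasicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $O$ be a colored ∞-operad. We prove that $O$-algebras in presentable quasicategories form the localization of $O$-algebras in combinatorial model categories at Quillen equivalences if and only if the spaces of operations of $O$ are 1-types. We also settle Pavlov's conjecture on model categories enriched over a base $V$. It holds for every left proper $V$ and fails for a base with five objects.

**Contents**

1. Introduction
2. Preliminaries
3. Combinatorial model categories
4. From quasicategories to categories
5. From categories to enriched model categories
6. Equivalence of enriched model categories and presentable modules
7. From model categories to simplicial model categories
8. Equivalence of algebras in model categories and in presentable quasicategories
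9. A counterexample to the enriched conjecture

## 1 Introduction

Pavlov [2021, Theorem 1.1] proved that inverting the left Quillen equivalences between combinatorial model categories produces the quasicategory $\mathsf{PrL}$ of presentable quasicategories. He conjectured two extensions. Conjecture 1.9 concerns symmetric monoidal model categories. Conjecture 1.10 concerns model categories enriched over an arbitrary combinatorial symmetric monoidal model category $V$. Arakawa [2026] proved the first and lists the second as open. This article determines all operads for which such a comparison holds, and settles the second conjecture.

By an *operad* we mean a colored ∞-operad. It is *1-truncated* if all its spaces of operations are 1-types. Combinatorial model categories and left Quillen multifunctors form an operad $\mathsf{CMC}$, and taking underlying quasicategories is a map of operads $L\colon\mathsf{CMC}\to\mathsf{PrL}$. Nullary operations in $\mathsf{CMC}$ are cofibrant objects. We also use a larger (2,1)-category $\mathsf{Alg}^w_O(\mathsf{CMC})$, in which their cofibrancy is relaxed to Hovey's unit axiom (Definition 3.2).

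**Theorem 1.1.** For a small operad $O$, the following conditions are equivalent.

- The operad $O$ is 1-truncated.
- The functor $L\colon\mathsf{Alg}_O(\mathsf{CMC})\to\mathsf{Alg}_O(\mathsf{PrL})$ is a localization at the left Quillen equivalences.
- The functor $L\colon\mathsf{Alg}^w_O(\mathsf{CMC})\to\mathsf{Alg}_O(\mathsf{PrL})$ is a localization at the left Quillen equivalences.
- The latter functor is essentially surjective.

*Proof.* Combine Theorem 8.1 and Proposition 8.2. ∎

The trivial operad gives Pavlov's theorem. Other choices of $O$ give the following statement.

**Corollary 1.2.** Each of the following (2,1)-categories localizes to its counterpart for presentable quasicategories.

- Combinatorial monoidal, braided monoidal, or symmetric monoidal model categories, either with Hovey's unit axiom or with cofibrant units.
- Pairs formed by a combinatorial monoidal model category and a combinatorial module over it.
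- Diagrams of any of these structures, or of plain combinatorial model categories, indexed by a small category.

In the enriched setting the base is fixed. We interpret presentable $V$-enriched quasicategories as modules over $LV$ in $\mathsf{PrL}$; see Heine [2023] for the comparison. These form an operad $\mathsf{PrL}_{LV}$, and combinatorial $V$-model categories form an operad $\mathsf{CMC}_V$.

**Theorem 1.3.** (See Theorem 6.2.) Let $V$ be a left proper combinatorial symmetric monoidal model category and let $O$ be a small 1-truncated operad. Assume that the unit of $V$ is cofibrant or that $O$ has no nullary operations. Then
$$L\colon\mathsf{Alg}_O(\mathsf{CMC}_V)\to\mathsf{Alg}_O(\mathsf{PrL}_{LV})$$
is a localization at the left Quillen equivalences. In particular, Pavlov's enriched conjecture holds for every left proper $V$.

Neither tractability nor the monoid axiom is assumed. Left properness cannot be dropped.

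**Theorem 1.4.** (See Theorem 9.3.) There is a combinatorial symmetric monoidal model category $V$ with five objects for which $L\colon\mathsf{CMC}_V\to\mathsf{PrL}_{LV}$ is not essentially surjective. It is tractable and right proper, has a cofibrant unit, and satisfies the monoid axiom. Thus the enriched conjecture is false as stated.

The passage from Theorem 1.3 to Theorem 1.1 uses the following result. For the associative operad, it solves Problem 10 of Hovey [1999.b] for all combinatorial monoidal model categories.

**Theorem 1.5.** (See Theorem 7.7.) Let $O$ be a small operad. Every $M\in\mathsf{Alg}^w_O(\mathsf{CMC})$ admits a span of left Quillen equivalences of $O$-algebras $M\leftarrow M'\to M''$ in which $M'$ and $M''$ are left proper and $M''$ is an $O$-algebra in simplicial model categories.

In particular, Theorem 1.3 applies to every base $V$ after replacing it by a Quillen equivalent one. All these localizations can also be computed from relative categories (Remark 3.5).

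### 1.6 Previous work

Dugger [2001.a] constructs presentations of combinatorial model categories by simplicial presheaves. Pavlov [2021] combines them with the results of Low [2016] on presentable objects. Nikolaus–Sagave [2017.c] show that presentably symmetric monoidal quasicategories, and individual functors between them, come from model categories.

The closest work is Arakawa [2026]. He proves the case of the commutative operad in Theorem 1.1 under Muro's unit axiom, which is stronger than Hovey's. He deduces the symmetric case of Hovey's problem. He also considers enriched monoidal variants, and proves a nonsymmetric comparison theorem for semi-model categories. His proof uses symmetric cubical sets and his theory of monoidal relative categories [2025.a].

Proposition 4.3 is related to Arakawa [2025.a] and Arakawa–Carmona–Pratali [2025.b]. Its proof adapts the homotopy colimit construction of Thomason [1982]. For enriched categories, see the rectification theorem of Haugseng [2015] and the enriched premodel categories of Barton [2020].

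Section 7 combines Dugger's cosimplicial resolutions with two further ideas: the intermediate model structures of Jardine [2006] and the singular functor of Morel–Voevodsky [1999.c]. Barton [2019.c] used a finite poset to show that left Bousfield localizations need not exist. Theorem 1.4 has to exclude every enriched model of a localization, on any underlying category.

### 1.7 Prerequisites

The reader will need the following background.

- Locally presentable categories: Adámek–Rosický [1994].
- Model categories and Bousfield localizations: Hovey [1999.a], Hirschhorn [2003], Barwick [2010].
- Quasicategories, operads, and modules: Lurie [2017.a, 2017.b], Cisinski [2019.a].

We use nested Grothendieck universes, as Arakawa does.

### 1.8 Further directions

Three questions are not answered here. We do not characterize the bases $V$ that are not left proper but satisfy the enriched conjecture. Theorem 1.3 does not treat nullary operations over a base with noncofibrant unit. Finally, we do not give a universe-free version like the one in Pavlov [2021].

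## 2 Preliminaries

A *category* is an ordinary category. We write $\mathsf{Cat}$ for the quasicategory of small quasicategories, with its cartesian monoidal structure, and $\mathcal P(D)$ for presheaves of spaces on $D$. A property of an $O$-algebra, or of a map of $O$-algebras, is understood color by color.

### 2.1 Operads and modules

We use the following facts from Lurie [2017.b].

**Diagrams** (Theorem 2.4.3.18). For an operad $O$ and a small category $K$, the operad $O_K=K^{\sqcup}\times_{\mathsf{Fin}_*}O$ satisfies
$$\mathsf{Alg}_{O_K}(-)\simeq\mathsf{Fun}(K,\mathsf{Alg}_O(-)).$$
Its colors are pairs $(o,k)$, and its spaces of operations are $O(o_1,\dots,o_n;o)\times\prod_iK(k_i,k)$. So $O_K$ is 1-truncated if $O$ is, and has no nullary operations if $O$ has none.

**Free algebras** (§3.1.3). The free $O$-algebra in $\mathsf{Cat}$, or in spaces, on objects $X_1,\dots,X_s$ of colors $o_1,\dots,o_s$ has the following value at a color $o$:
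$$\coprod_{m_1,\dots,m_s\ge0}\Bigl(O(o_1^{m_1},\dots,o_s^{m_s};o)\times\prod_iX_i^{m_i}\Bigr)_{h\prod_i\Sigma_{m_i}}.\tag{1}$$

**Modules** (§§3.2.3, 4.5.2, 4.5.3, 4.8.1). Modules over a commutative algebra in $\mathsf{Cat}$ or $\mathsf{PrL}$ form a symmetric monoidal quasicategory. We denote these by $\mathsf{Cat}_A$ and $\mathsf{PrL}_T$. Base change is symmetric monoidal and is left adjoint to restriction of scalars, which is lax symmetric monoidal. Sifted colimits of algebras and modules are computed on underlying objects. The free cocompletion $\mathcal P$ is symmetric monoidal, and its universal property extends to algebras and modules.

**Localization** (Proposition 4.1.7.2). The left adjoint that inverts the marked morphisms of a quasicategory preserves finite products. Hence it acts on algebras and modules, where it has the same universal property.

### 2.2 Dense functors

A functor from a small quasicategory $D$ to a presentable quasicategory $C$ is *dense* if the right adjoint of the induced functor $\mathcal P(D)\to C$ is fully faithful.

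If $D'\to D$ is a localization, then $\mathcal P(D)\to\mathcal P(D')$ is fully faithful. So $D'\to C$ is dense if and only if $D\to C$ is. A small full subcategory of $C$ that contains a dense full subcategory is dense, by transitivity of Kan extensions.

### 2.3 A criterion for localizations

**Definition 2.4.** Let $L\colon\mathcal M\to\mathcal Q$ be a functor of quasicategories and let $C\colon K\to\mathcal Q$ be a diagram. We write $\mathsf{Model}(C)$ for the homotopy fiber of $\mathsf{Fun}(K,\mathcal M)\to\mathsf{Fun}(K,\mathcal Q)$ over $C$. Its objects are called *models* of $C$.

**Proposition 2.5.** Suppose that for every finite poset $K$ and every $C\colon K\to\mathcal Q$, the quasicategory $\mathsf{Model}(C)$ is nonempty and connected. Then each $\mathsf{Model}(C)$ is weakly contractible, and $L$ is a localization at the morphisms that it inverts.

*Proof.* For a finite poset $J$, we can identify $\mathsf{Fun}(J,\mathsf{Model}(C))$ with the models of the composite $J\times K\to K\to\mathcal Q$. It is therefore connected. So every functor $J\to\mathsf{Model}(C)$ is joined to a constant one by a zigzag of natural transformations.

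Every map from a sphere to the realization of $\mathsf{Model}(C)$ is represented by a simplicial map from $\mathrm{Sd}^k\partial\Delta^n$ for some $k\ge1$. This simplicial set is the nerve of a finite poset. Hence $\mathsf{Model}(C)$ is weakly contractible.

Let $\mathcal M_n\subset\mathsf{Fun}([n],\mathcal M)$ be the wide subcategory of transformations inverted by $L$. The functor $\mathcal M_n\to\mathsf{Map}([n],\mathcal Q)$ has a space as its target and has weakly contractible fibers, so it is a weak homotopy equivalence. Thus the Rezk nerve $[n]\mapsto|\mathcal M_n|$ is the complete Segal space of $\mathcal Q$. By Mazel-Gee [2019.b, Theorem 3.8], the quasicategory associated to the Rezk nerve is the localization. ∎

## 3 Combinatorial model categories

**Definition 3.1.** A functor $M_1\times\dots\times M_n\to M$ between model categories is a *left Quillen multifunctor* if it is cocontinuous in each variable and its pushout product of $n$ cofibrations is a cofibration, which is acyclic whenever one of the inputs is. For $n=0$ this means a cofibrant object.

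The operad $\mathsf{CMC}$ has combinatorial model categories as colors. Its spaces of operations are the groupoids of left Quillen multifunctors.

Left Quillen multifunctors preserve the subcategories $M^c$ of cofibrant objects and the weak equivalences in them. Localizing $M^c$ therefore defines a map of operads $L\colon\mathsf{CMC}\to\mathsf{PrL}$. The target is correct by Lurie [2017.b, Proposition 1.3.4.22, Corollary 1.3.4.26]. A left Quillen functor is inverted by $L$ precisely when it is a Quillen equivalence.

**Definition 3.2.** Let $M$ be an $O$-algebra in locally presentable categories, with a combinatorial model structure on each $M_o$. Assume that all operations of positive arity are left Quillen multifunctors. A *constant* is an object isomorphic to the value of a nullary operation. The full subcategories $M_o^+$ of cofibrant objects and constants are closed under all operations.

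We say that $M$ belongs to $\mathsf{Alg}^w_O(\mathsf{CMC})$ if all operations preserve weak equivalences in $M^+$. Morphisms are maps of algebras that are left Quillen and preserve weak equivalences in $M^+$. We define $LM$ by localizing $M^+$. Cofibrant replacement identifies $(LM)_o$ with $L(M_o)$.

For the associative and commutative operads, this recovers the monoidal model categories and monoidal Quillen functors of Hovey [1999.a, §4.2]. The full subcategory where all constants are cofibrant is $\mathsf{Alg}_O(\mathsf{CMC})$. The description of $O_K$ in §2.1 gives $\mathsf{Alg}^w_{O_K}(\mathsf{CMC})\simeq\mathsf{Fun}(K,\mathsf{Alg}^w_O(\mathsf{CMC}))$.

**Definition 3.3.** Let $V$ be a combinatorial symmetric monoidal model category in Hovey's sense, and let $u\to1$ be a cofibrant replacement of its unit. A *combinatorial $V$-model category* is a combinatorial model category $M$ with a $V$-module structure such that

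- the action $V\times M\to M$ is a left Quillen bifunctor;
- the map $u\otimes x\to x$ is a weak equivalence for cofibrant $x$.

These are the colors of the operad $\mathsf{CMC}_V$. Its operations are the $V$-multilinear left Quillen multifunctors.

**Definition 3.4.** For $M\in\mathsf{CMC}_V$, let $M^\flat$ be the full subcategory of objects $x$ such that $u^{\otimes n}\otimes x$ is cofibrant for all large $n$. Mark a morphism $f$ of $M^\flat$ if $u^{\otimes n}\otimes f$ is a weak equivalence for all large $n$.

Then $V^\flat$ is symmetric monoidal and acts on $M^\flat$. The action and the operations of $\mathsf{CMC}_V$ preserve these subcategories and their markings. Inverting the marked morphisms defines $L\colon\mathsf{CMC}_V\to\mathsf{PrL}_{LV}$.

If the unit is cofibrant, then $M^\flat=M^c$. In general, consider the objects $x$ for which $u^{\otimes n}\otimes x$ is cofibrant, with $n$ fixed. The natural map $u^{\otimes n}\otimes x\to x$ is marked, by the unit axiom. So this subcategory has the same localization as $M^c$. Taking the union over $n$ shows that $M^\flat$ does too.

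**Remark 3.5.** The (2,1)-categories in Corollary 1.2, and that of $V$-model categories, are given by categories enriched in groupoids. They have path objects: the category of isomorphisms in $M$ inherits all the structure of $M$, and maps into it classify 2-morphisms. By the dual of Lurie [2017.b, Proposition 1.3.4.7], discarding the 2-morphisms does not change the localization at Quillen equivalences. This gives the formulation by relative categories used in Pavlov's conjectures.

We write $M_\kappa$ for the full subcategory of $\kappa$-presentable objects, and $M^c_\kappa=M^c\cap M_\kappa$. The next statement is essentially due to Dugger and Low.

**Proposition 3.6.** Suppose we are given a set of combinatorial model categories and a set of multifunctors between them that are cocontinuous in each variable. Nullary multifunctors are allowed. There is a regular cardinal $\kappa$ with the following properties for each of these model categories $M$.

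- The given multifunctors preserve $\kappa$-presentable objects.
- The category $M_\kappa$ is closed under finite limits, finite colimits, and chosen functorial factorizations.
- For every full subcategory $M^c_\kappa\subset D\subset M_\kappa$, the functor $D\to LM$ is dense.

*Proof.* By Dugger [2001.a, Proposition 2.3 and §7], the factorizations can be chosen accessible, and sufficiently filtered colimits preserve weak equivalences. Apply the uniformization theorem of Adámek–Rosický [1994, Theorem 2.19] to the multifunctors, the factorizations, and the functors of pullback and terminal object.

We obtain $\kappa$ with the first two properties. We may also arrange that $M$ is locally $\kappa$-presentable, that $\kappa$-filtered colimits are homotopy colimits, and that the fibrant replacement functor $R$ preserves them.

Now $M_\kappa$ is a model category with finite limits and colimits. Each $x\in M_\kappa$ has a cosimplicial resolution $x^\bullet$ in $M_\kappa$. The simplicial set $\hom(x^\bullet,Ry)$ computes mapping spaces in the localizations of both $M_\kappa$ and $M$, by Dwyer–Kan [1980, §4]. So the localization $B$ of $M_\kappa$ is a full subcategory of $LM$.

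Write $y\in M$ as a $\kappa$-filtered colimit of objects $y_i\in M_\kappa$. Then $\hom(x^\bullet,Ry)=\operatorname{colim}_i\hom(x^\bullet,Ry_i)$. Hence the presheaf on $B$ represented by $y$ is the colimit of the presheaves represented by the $y_i$. The counit of $\mathcal P(B)\rightleftarrows LM$ at $y$ is therefore the equivalence $\operatorname{colim}_i y_i\to y$. Thus $B$ is dense. Cofibrant replacement shows that $D\to B$ is a localization. ∎

**Proposition 3.7.** Let $\varphi\colon N_1\times\dots\times N_n\to N$ be a functor between combinatorial model categories, with $n\ge1$, that is cocontinuous in each variable. Suppose that its pushout products of cofibrations are cofibrations and that it preserves weak equivalences between cofibrant objects. Then $\varphi$ is a left Quillen multifunctor in either of the following cases.

- (a) Each $N_i$ has generating cofibrations with cofibrant domains.
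- (b) Each $N_i$ is a left Bousfield localization of a left proper model category $N_i^0$, and $\varphi\colon\prod_i N_i^0\to N$ is a left Quillen multifunctor.

*Proof.* Let $f_1,\dots,f_n$ be cofibrations, one of which is acyclic. Suppose first that their domains are cofibrant. The cube $\varphi(f_1,\dots,f_n)$ is then Reedy cofibrant, and its edges in one direction are weak equivalences. So it is homotopy cocartesian, and the pushout product is acyclic.

In case (a), the generating acyclic cofibrations can also be chosen with cofibrant domains, by Barwick [2010, Corollary 2.7]. This proves (a).

In case (b), let $f\colon x\to y$ be a cofibration. Choose a cofibration $f^c\colon x^c\to y^c$ between cofibrant objects and a weak equivalence $f^c\to f$ in $N_i^0$. By left properness, $x\sqcup_{x^c}y^c\to y$ is a weak equivalence in $N_i^0$. The retract argument shows that $f$ is a retract of a pushout of $f^c$ followed by an acyclic cofibration of $N_i^0$.

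Fix cofibrations in all variables but the $i$th. The maps in the $i$th variable whose pushout product is an acyclic cofibration are closed under pushouts, compositions, and retracts. They include the acyclic cofibrations of $N_i^0$. So we may replace the $f_i$ by the $f_i^c$ one at a time, which reduces us to the first paragraph. ∎

## 4 From quasicategories to categories

In this section $A$ is a small symmetric monoidal category. We resolve algebras in $\mathsf{Cat}_A$ by algebras whose values are categories with a freeness property.

**Definition 4.1.** A small $A$-module category $D$ is *split* if it has a set $E$ of objects with the following properties.

- Every object is isomorphic to $a\otimes e$ for some $a\in A$ and $e\in E$.
- For all $e\in E$ and $d\in D$, there is a family of morphisms $t_f\colon a_f\otimes e\to d$ such that, for all $a,b\in A$, the following map is bijective:
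$$\coprod_fA(a,b\otimes a_f)\to D(a\otimes e,b\otimes d),\qquad g\mapsto(b\otimes t_f)\circ(g\otimes e).$$

If $A$ is terminal, every small category is split.

For $G\colon J\to\mathsf{Cat}$, let $\oint G$ be the total quasicategory of the cartesian fibration over $J^{\mathrm{op}}$ classified by $G$. A morphism $(j,z)\to(k,w)$ consists of $f\colon k\to j$ and $z\to G(f)w$. The natural functor $\oint G\to\operatorname{colim}G$ is a localization, by Lurie [2017.a, Corollary 3.3.4.3] applied to opposites.

**Proposition 4.2.** Let $J$ be a small category with finite coproducts and let $O$ be a small operad. For $G\colon J\to\mathsf{Alg}_O(\mathsf{Cat}_A)$, the quasicategories $\oint G_o$ form an $O$-algebra in $\mathsf{Cat}_A$, with $A$ acting fiberwise. The localizations $\oint G_o\to\operatorname{colim}G_o$ form a map of algebras $\oint G\to\operatorname{colim}G$.

*Proof.* Let $P$ be any operad. A diagram $H\colon J\to\mathsf{Alg}_P(\mathsf{Cat})$ is a $P_J$-algebra, so it classifies a cocartesian fibration of operads $\mathcal H\to P_J$.

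Since $J$ has finite coproducts, $J^\sqcup\to\mathsf{Fin}_*$ is a cocartesian fibration. Hence so is the composite $\mathcal H\to P_J\to P$. This makes the covariant Grothendieck constructions of the $H_p$ into a $P$-algebra.

The construction is natural in $H$ and $P$. By the Yoneda lemma it comes from a lax symmetric monoidal functor $\mathsf{Fun}(J,\mathsf{Cat})\to\mathsf{Cat}$. Conjugating by the passage to opposites, we find that $\oint$ is lax symmetric monoidal. On constant diagrams it is $X\mapsto X\times J^{\mathrm{op}}$, where $J^{\mathrm{op}}$ has its cartesian structure.

Consequently $\oint G$ is an $O$-algebra in modules over $A\times J^{\mathrm{op}}$. Restrict scalars along the map $A\to A\times J^{\mathrm{op}}$ given by the unit of $J^{\mathrm{op}}$. The resulting action is fiberwise.

Put $B=\operatorname{colim}G$. The colimit cone and the projection give maps of algebras $\oint G\to B\times J^{\mathrm{op}}\to B$. Since $J$ is sifted, $B_o=\operatorname{colim}G_o$. ∎

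**Proposition 4.3.** Let $O$ be a small 1-truncated operad. For every $B\in\mathsf{Alg}_O(\mathsf{Cat}_A)$, there is a map of algebras $D\to B$ such that each $D_o$ is a split category and each $D_o\to B_o$ is a localization.

*Proof.* Call an algebra *basic* if it is free on finitely many finite ordinals placed in chosen colors. Basic algebras are closed under finite coproducts.

**Basic algebras are categories.** Each value of a basic algebra is a free module $A\times X$, with $X$ given by (1). Each summand of $X$ is a Grothendieck construction of a diagram of posets over a homotopy quotient of a space of operations by a finite group. This quotient is a 1-type, so $X$ is a category. This is where the hypothesis on $O$ enters.

**Every algebra is a colimit of basic ones.** The quasicategory $\mathsf{Cat}$ is reflective in simplicial spaces, and the reflector preserves finite products, by Rezk [2001.b, Theorem 7.2]. Hence $\mathsf{Alg}_O(\mathsf{Cat}_A)$ is reflective in the quasicategory $\mathcal A$ of $O$-algebras in $A$-modules in simplicial spaces.

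The functors on $\mathcal A$ that take the space of $m$-simplices in a color $o$ are jointly conservative and preserve sifted colimits. They are corepresented by free algebras on simplices, which are therefore compact projective generators. So every object of $\mathcal A$ is a small colimit of finite coproducts of these; see Lurie [2017.b, Corollary 4.7.3.18; 2017.a, Proposition 5.5.8.22].

Applying the reflector, we write $B=\operatorname{colim}G_0$ for a diagram $G_0$ of basic algebras. By Lurie [2017.a, Proposition 4.2.3.14], we may take its indexing quasicategory $J_0$ to be a category.

Let $J$ be obtained from $J_0$ by freely adjoining finite coproducts, and let $G$ be the extension of $G_0$ that preserves them. Then $G$ takes basic values. It is the left Kan extension of $G_0$, so its colimit is $B$. Set $D=\oint G$. By Proposition 4.2, the map $D\to B$ is a localization, and each $D_o$ is a category.

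**Splitting.** Fix $o$ and write $G(j)_o=A\times X_j$. Let $E$ consist of the objects $e=(j,(1,x))$. Given $d=(k,w)$ and $f\colon k\to j$, write $G(f)w=(a_f,x_f)$. Since $G(f)$ is $A$-linear,
$$D_o(a\otimes e,b\otimes d)=\coprod_{f\colon k\to j}A(a,b\otimes a_f)\times X_j(x,x_f).$$
So the morphisms $a_f\otimes e\to d$ indexed by pairs $(f,\ x\to x_f)$ satisfy Definition 4.1. ∎

## 5 From categories to enriched model categories

**Definition 5.1.** Let $A\to T$ be a symmetric monoidal functor to a commutative algebra $T$ in $\mathsf{PrL}$. For $D\in\mathsf{Cat}_A$, put
$$T[D]=T\otimes_{\mathcal P(A)}\mathcal P(D).$$
We denote the image of $d\in D$ in $T[D]$ again by $d$.

This construction is symmetric monoidal in $D$. If $D$ is an $O$-algebra, maps $T[D]\to C$ in $\mathsf{Alg}_O(\mathsf{PrL}_T)$ are equivalent to $A$-linear maps of algebras $D\to C$. If $T$ is a category, then so is $T[D]$, because its mapping spaces are mapping spaces from the unit of $T$ to enriched hom-objects.

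**Proposition 5.2.** Let $D$ be split. For $e\in E$, let $R_e\colon T[D]\to T$ be the right adjoint of $w\mapsto w\otimes e$. The functors $R_e$ are cocontinuous, $T$-linear, and jointly conservative. The morphisms $t_f$ induce equivalences
$$\coprod_f w\otimes a_f\simeq R_e(w\otimes d).\tag{2}$$

*Proof.* Suppose first that $T=\mathcal P(A)$. Then $R_e$ is restriction along $a\mapsto a\otimes e$, so it is cocontinuous. Definition 4.1 is formula (2) for representable $w$. It implies that the canonical map $w\otimes R_eX\to R_e(w\otimes X)$ is invertible for representable $w$ and $X$, and hence always.

So the adjunction, with its unit and counit, consists of cocontinuous $\mathcal P(A)$-linear data. Base change to $T$ preserves such an adjunction, and also formula (2). The $R_e$ are jointly conservative because the objects $w\otimes e$ generate $T[D]$ under colimits. ∎

For the rest of this section, $V$ is a left proper combinatorial symmetric monoidal model category, and $\mathcal V=LV$. The operad $O$ is small, and has no nullary operations unless the unit of $V$ is cofibrant.

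Fix a small full symmetric monoidal subcategory $A\subset V$ consisting of cofibrant objects and the unit, such that $A\to\mathcal V$ is dense. By Proposition 3.6, we can take $V_\kappa^c$ together with the unit. For $a\in A$, the functor $-\otimes a$ preserves cofibrations and acyclic cofibrations.

**Proposition 5.3.** Let $D\in\mathsf{Alg}_O(\mathsf{Cat}_A)$ be split. Then $V[D]$ is a left proper $O$-algebra in $\mathsf{CMC}_V$. Its generating (acyclic) cofibrations are the maps $i\otimes d$, where $i$ is a generating (acyclic) cofibration of $V$ and $d\in D$. The map $D\to V[D]^\flat$ induces an equivalence of algebras
$$\Theta\colon\mathcal V[D]\to L(V[D]).$$

*Proof.* Fix a color. By (2), the map $R_e(i\otimes d)=\coprod_f i\otimes a_f$ is a cofibration, and is acyclic if $i$ is. Since $R_e$ is cocontinuous, it sends relative cell complexes built from such maps to (acyclic) cofibrations.

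The transfer theorem (Hirschhorn [2003, Theorem 11.3.2]) gives a model structure whose fibrations and weak equivalences are created by the $R_e$. It is generated by the maps $i\otimes e$. Adding the maps $i\otimes d\cong(i\otimes a)\otimes e$ changes nothing.

Each $R_e$ is a $V$-linear left Quillen functor, and together they create weak equivalences. So left properness and the unit axiom are inherited from $V$.

The pushout product of $i_1\otimes d_1,\dots,i_n\otimes d_n$ under an operation $\varphi$ is $(i_1\mathbin\square\cdots\mathbin\square i_n)\otimes\varphi(d_1,\dots,d_n)$. Thus operations of positive arity are left Quillen multifunctors, and likewise for the action of $V$. Nullary operations give objects of $D$, which are cofibrant when the unit is.

It remains to check that $\Theta$ is an equivalence in each color. Let $R'_e\colon L(V[D])\to\mathcal V$ be right adjoint to $-\otimes e$. It is induced by the functor $R_e$ on $V[D]$, which is both left and right Quillen. So the $R_e'$ are cocontinuous and jointly conservative, and they satisfy (2).

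The comparison map $R_e\to R'_e\Theta$ is invertible on the objects $w\otimes d$, since both sides are computed by the same morphisms $t_f$. By cocontinuity it is always invertible.

Let $\Psi$ be right adjoint to $\Theta$. Then $R_e\Psi\simeq R'_e$. It follows that $\Psi$ is conservative and that every $R_e$ inverts the unit $\mathrm{id}\to\Psi\Theta$. Hence $\Theta$ is an equivalence. ∎

**Definition 5.4.** A *presentation* of $C\in\mathsf{Alg}_O(\mathsf{PrL}_{\mathcal V})$ is a split algebra $D\in\mathsf{Alg}_O(\mathsf{Cat}_A)$ together with a dense $A$-linear map of algebras $D\to C$.

**Proposition 5.5.** For a presentation $D\to C$, there is a left Bousfield localization $N(D)$ of $V[D]$ whose weak equivalences are the maps inverted by $L(V[D])\simeq\mathcal V[D]\to C$. It is an $O$-algebra in $\mathsf{CMC}_V$ and a model of $C$.

*Proof.* Fix a color. By the bar construction, $\mathcal P(D)\to\mathcal V[D]$ is the geometric realization in $\mathsf{PrL}$ of the functors
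$$\mathsf{Fun}((A^n\times D)^{\mathrm{op}},\mathcal P(A))\to\mathsf{Fun}((A^n\times D)^{\mathrm{op}},\mathcal V).$$
These have fully faithful right adjoints, because $A$ is dense. Colimits in $\mathsf{PrL}$ are limits along right adjoints, so $\mathcal P(D)\to\mathcal V[D]$ has a fully faithful right adjoint. So does the composite $\mathcal P(D)\to\mathcal V[D]\to C$. Therefore $\mathcal V[D]\to C$ is a reflective localization.

The maps that it inverts are generated by a set, by Lurie [2017.a, Proposition 5.5.4.16]. Since $V[D]$ is left proper and combinatorial, the Bousfield localization at this set exists (Barwick [2010, Theorem 4.7]). Its underlying quasicategory is $C$ (Cisinski [2019.a, Proposition 7.11.4]).

Since $\mathcal V[D]\to C$ is a $\mathcal V$-linear map of algebras, the operations and the action preserve local equivalences between cofibrant objects. They remain left Quillen by Proposition 3.7(b). Finally, the map of algebras $V[D]^\flat\to C$ inverts the marked morphisms of $N(D)^\flat$. It thus induces the required equivalence $LN(D)\to C$. ∎

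**Proposition 5.6.** Let $D\to C$ be a presentation and let $M\in\mathsf{Alg}_O(\mathsf{CMC}_V)$ be a model of $C$. Let $F\colon D\to M$ be an $A$-linear map of algebras such that $-\otimes Fd$ is a left Quillen functor on $V$ for every $d$. If $D\to M^\flat\to C$ is homotopic to the given map, then $F$ extends to a morphism $N(D)\to M$ in $\mathsf{Model}(C)$.

*Proof.* The extension $V[D]\to M$ sends $i\otimes d$ to $i\otimes Fd$, so it is left Quillen. The composite $\mathcal V[D]\simeq L(V[D])\to LM\simeq C$ is homotopic to the canonical map, because the two agree on $D$.

Hence $V[D]\to M$ sends local equivalences between cofibrant objects to weak equivalences. By Proposition 3.7(b), it is left Quillen on $N(D)$. The homotopy descends to $LN(D)$ by the universal property of localization. ∎

## 6 Equivalence of enriched model categories and presentable modules

We keep the assumptions on $V$, $A$, and $O$ from §5, and assume in addition that $O$ is 1-truncated.

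**Proposition 6.1.** For every $C\in\mathsf{Alg}_O(\mathsf{PrL}_{\mathcal V})$, the quasicategory $\mathsf{Model}(C)$ is nonempty and connected.

*Proof.* **Existence.** Choose a small dense full subcategory in each $C_o$. Close these under the operations and the action of $A$. This gives a small dense subalgebra $B\subset C$. Proposition 4.3 gives a presentation $D\to B\to C$, and $N(D)$ is a model of $C$.

**Connectedness.** Let $M_1$ and $M_2$ be models. By Proposition 3.6, there is $\kappa$ such that the categories $D_i=(M_i)^c_\kappa$ are closed under the operations and the action of $A$, and are dense in $C$. Enlarge $B$ so that it contains their images.

The cospan $D_1\to B\leftarrow D_2$ is an $O_K$-algebra in $\mathsf{Cat}_A$, where $K$ is a poset with three elements. Apply Proposition 4.3 to the 1-truncated operad $O_K$. We get a cospan $D'_1\to B'\leftarrow D'_2$ of presentations of $C$, with maps $D_i'\to D_i$ over $C$. Proposition 5.6 now gives a zigzag in $\mathsf{Model}(C)$:
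$$M_1\leftarrow N(D'_1)\to N(B')\leftarrow N(D'_2)\to M_2.\qquad∎$$

**Theorem 6.2.** The functor $L\colon\mathsf{Alg}_O(\mathsf{CMC}_V)\to\mathsf{Alg}_O(\mathsf{PrL}_{\mathcal V})$ is a localization at the left Quillen equivalences.

*Proof.* For every finite poset $K$, the operad $O_K$ satisfies the hypotheses of Proposition 6.1. So Proposition 2.5 applies. ∎

## 7 From model categories to simplicial model categories

Fix a small operad $O$ and $M\in\mathsf{Alg}_O^w(\mathsf{CMC})$, and put $C=LM$. Choose $\kappa$ as in Proposition 3.6 for the operations of $M$, and set $D=M^+\cap M_\kappa$. We omit colors from the notation.

The map $D\to C$ is a presentation for $V=\mathsf{sSet}$ and $A=\{\Delta^0\}$. The underlying algebra of $N(D)$ is the category $S$ of simplicial presheaves on $D$, with a localized projective model structure. Write $y$ for the Yoneda embedding. The operations of $S$ satisfy
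$$\varphi(yd_1\times K_1,\dots,yd_n\times K_n)=y\varphi(d_1,\dots,d_n)\times K_1\times\dots\times K_n.$$

Let $p\colon D\times\Delta\to D$ be the projection. The weak equivalences of $N(D)$ are the maps inverted by
$$\gamma\colon S\subset\mathcal P(D\times\Delta)\xrightarrow{p_!}\mathcal P(D)\xrightarrow{\ell}C,$$
where $\ell$ is the cocontinuous extension of $D\to C$. The functor $\gamma$ preserves the initial object, pushouts along monomorphisms, and filtered colimits.

Since $\pi_0\colon\mathsf{sSet}\to\mathsf{Set}$ preserves finite products, there is a cocontinuous map of algebras
$$\rho\colon S\to M,\qquad yd\times\Delta^k\mapsto d.$$
Pavlov [2021, §7] observes that this formula fails to be left Quillen for the projective structure. We keep the formula and change the cofibrations.

**Definition 7.1.** A *frame* is any functor $F\colon\Delta^{\times r}\to D$ with $r\ge0$. It is *cofibrant* if it is Reedy cofibrant in $M$.

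For $k=(k_1,\dots,k_r)$, let $\Delta[k]$ be the representable $r$-simplicial set and let $\partial\Delta[k]$ be the union of its proper faces. Let $F_!$ be the cocontinuous functor from $r$-simplicial sets to $S$ with
$$F_!\Delta[k]=yF(k)\times\Delta^{k_1}\times\dots\times\Delta^{k_r}.$$
The *cells* of $F$ are the maps $F_!\partial\Delta[k]\to F_!\Delta[k]$. Let $I'$ be the set of cells of cofibrant frames, and let $I''$ be the set of cells of all frames.

Constant frames with $r=1$ show that $I''$ contains the generating projective cofibrations. The functor $\rho$ sends the cells of $F$ to the latching maps of $F$ in $M$.

The next statement extends the criterion of Bousfield–Kan [1972, X.4.2] for cofibrant cosimplicial sets to several variables.

**Proposition 7.2.** Every cell is a monomorphism.

*Proof.* Evaluate at $(d,[m])\in D\times\Delta$. We obtain the multicosimplicial set
$$Z(k)=D(d,F(k))\times\prod_i\Delta([m],[k_i]).$$
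A face $\sigma$ of $k$ is a tuple of nonempty subsets $\sigma_i\subset[k_i]$. Face inclusions have retractions, so we may regard $Z(\sigma)$ as a subset of $Z(k)$.

We must prove that $\operatorname{colim}_\sigma Z(\sigma)\to Z(k)$ is injective, where $\sigma$ runs over the proper faces. It suffices to show that if $x\in Z(\sigma)\cap Z(\tau)$, then $\sigma\cap\tau$ is a face and $x\in Z(\sigma\cap\tau)$.

The component $[m]\to[k_i]$ of $x$ lands in $\sigma_i\cap\tau_i$. So we can choose $c_i\in\sigma_i\cap\tau_i$. Let $s\colon k\to k$ move each element of $[k_i]$ toward $c_i$ until it reaches $\sigma_i$. This map is order preserving and restricts to the identity on $\sigma$, so it fixes $x$. Define $s'$ in the same way using $\tau$.

Applying $ss'$ strictly decreases the distance from $c_i$ of any element outside $\sigma_i\cap\tau_i$. A high power of $ss'$ therefore factors through $\sigma\cap\tau$. Since it fixes $x$, the claim follows. ∎

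**Proposition 7.3.** A morphism of $S$ with the right lifting property with respect to $I'$ is inverted by $\gamma$.

*Proof.* Use the functorial factorizations in $M_\kappa$ to take Reedy cofibrant replacements of constant cosimplicial objects. This gives a functor $e\colon D\times\Delta\to D$ and a natural weak equivalence $\varepsilon\colon e\to p$ such that each $F_d=e(d,-)$ is a cofibrant frame.

Let $\bar X\in\mathcal P(D)$ be the homotopy type of $X\in S$. The value of $p_!e^*\bar X$ at $d$ is modeled by the diagonal simplicial set
$$[k]\mapsto X(e(d,k))_k=\hom((F_d)_!\Delta[k],X).$$
A map $f$ with the stated lifting property induces acyclic Kan fibrations on these simplicial sets. So $p_!e^*\bar f$ is an equivalence. It remains to show that $\ell$ is a natural retract of $\ell p_!e^*$.

The transformation $\varepsilon$ induces $\varepsilon_!\colon e_!\to p_!$ and its mate $\varepsilon^*\colon p^*\to e^*$. They fit into a commutative square with the counits:
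$$\begin{array}{ccc}e_!p^*&\xrightarrow{\ e_!\varepsilon^*\ }&e_!e^*\\ {\scriptstyle\varepsilon_!p^*}\big\downarrow&&\big\downarrow\\ p_!p^*&\longrightarrow&\mathrm{id}.\end{array}$$
The bottom map is invertible because $\Delta$ is weakly contractible. The transformation $\ell\varepsilon_!$ is invertible on representables, hence everywhere. So $\ell$ is a retract of $\ell e_!e^*\simeq\ell p_!e^*$. ∎

**Proposition 7.4.** There are left proper combinatorial model structures $M'$ and $M''$ on $S$ with generating cofibrations $I'$ and $I''$, respectively, and with the weak equivalences of $N(D)$. The generating cofibrations have cofibrant domains.

*Proof.* Apply Smith's theorem (Barwick [2010, §2]). Its hypotheses are the following.

- The weak equivalences form an accessible, accessibly embedded class with the 2-out-of-3 property. This holds because $N(D)$ is combinatorial.
- Maps with the right lifting property against the generators are weak equivalences. This is Proposition 7.3.
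- Acyclic cofibrations are closed under pushouts and transfinite compositions. This holds because cofibrations are monomorphisms (Proposition 7.2) and $\gamma$ preserves the colimits in question.

The last argument also gives left properness. Finally, $F_!\partial\Delta[k]$ is built from cells of $F$ of smaller total dimension. ∎

**Remark 7.5.** The last sentence yields an induction principle in either model structure. Consider two functors from the cofibrant objects to $C$ that preserve the initial object, pushouts along cofibrations, and transfinite compositions of cofibrations. A transformation between them is invertible as soon as it is invertible on the codomains $F_!\Delta[k]$ of the generators. Indeed, it is then invertible on $F_!\partial\Delta[k]$ by induction on dimension. So it is invertible on cell complexes and their retracts.

**Proposition 7.6.** We have $M''\in\mathsf{Alg}_O(\mathsf{CMC}_{\mathsf{sSet}})$ and $M'\in\mathsf{Alg}^w_O(\mathsf{CMC})$. If the constants of $M$ are cofibrant, so are those of $M'$.

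*Proof.* Let $\varphi$ be an operation of positive arity. The pushout product under $\varphi$ of cells of frames $F_1,\dots,F_n$ is a cell of the frame
$$\varphi(F_1,\dots,F_n)\colon\Delta^{\times(r_1+\dots+r_n)}\to D.$$
This frame is cofibrant if the $F_i$ are, since its latching maps in $M$ are pushout products of theirs. So pushout products of cofibrations are cofibrations in both $M'$ and $M''$.

Let $Q$ be the projective cofibrant replacement functor. Since $N(D)$ is a model of $C$, we have a natural map
$$\varphi(\gamma X_1,\dots,\gamma X_n)\simeq\gamma\varphi(QX_1,\dots,QX_n)\to\gamma\varphi(X_1,\dots,X_n).$$
It is invertible when all $X_i$ have the form $F_!\Delta[k]$, because such objects are projectively cofibrant. Apply Remark 7.5 to one variable at a time. The map is then invertible whenever all $X_i$ are cofibrant in $M''$.

Thus $\varphi$ preserves weak equivalences between cofibrant objects of $M''$, and hence of $M'$. By Proposition 3.7(a), it is a left Quillen multifunctor in both structures.

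The constants of $S$ are the objects $yd$ with $d$ a constant of $M$. Frames with $r=0$ show that they are cofibrant in $M''$, and cofibrant in $M'$ when $d$ is cofibrant. In particular $(M')^+\subset(M'')^c$, which verifies Definition 3.2 for $M'$.

Finally, the pushout product of a cell of $F$ with $\partial\Delta^l\to\Delta^l$ is a cell of the frame $\Delta^{\times(r+1)}\to\Delta^{\times r}\to D$. Also $\gamma(X\times K)\simeq K\otimes\gamma X$. So $M''$ is simplicial, again by Proposition 3.7(a). ∎

**Theorem 7.7.** The maps $M\xleftarrow{\rho}M'\xrightarrow{\mathrm{id}}M''$ are left Quillen equivalences in $\mathsf{Alg}^w_O(\mathsf{CMC})$.

*Proof.* The claim for the identity is immediate from Propositions 7.4 and 7.6. The functor $\rho$ preserves cofibrations, by the definition of $I'$.

Let $\bar\rho\colon S\to C$ be $\rho$ followed by localization. By its definition, $\gamma$ is the left Kan extension of its restriction to $D\times\Delta\subset S$. On this subcategory both $\gamma$ and $\bar\rho$ are given by $(d,[k])\mapsto d$. We obtain a natural transformation $\theta\colon\gamma\to\bar\rho$ that is invertible on each $yd$.

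Both functors invert the projection $F_!\Delta[k]\to yF(k)$, so $\theta$ is invertible on $F_!\Delta[k]$. By Remark 7.5, it is invertible on all cofibrant objects of $M'$, and hence on $(M')^+$.

Therefore $\rho$ preserves weak equivalences in $(M')^+$, and it is left Quillen by Proposition 3.7(a). The induced functor $LM'\to C$ is equivalent to the one induced by $\gamma$. That functor is an equivalence by Proposition 5.5. ∎

## 8 Equivalence of algebras in model categories and in presentable quasicategories

**Theorem 8.1.** If $O$ is small and 1-truncated, then $\mathsf{Alg}_O(\mathsf{PrL})$ is the localization of both $\mathsf{Alg}_O(\mathsf{CMC})$ and $\mathsf{Alg}^w_O(\mathsf{CMC})$ at the left Quillen equivalences.

*Proof.* We use Proposition 2.5. After replacing $O$ by $O_K$, it suffices to show that the models of any $C\in\mathsf{Alg}_O(\mathsf{PrL})$ form a nonempty connected quasicategory, in either setting.

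Take $V=\mathsf{sSet}$, so that $\mathsf{PrL}_{LV}\simeq\mathsf{PrL}$. By Proposition 6.1, the algebra $C$ has simplicial models, and any two of them are connected.

Given an arbitrary model $M$, transport the equivalence $LM\simeq C$ along the span of Theorem 7.7. This connects $M$ to a simplicial model. If the constants of $M$ are cofibrant, the span lies in $\mathsf{Alg}_O(\mathsf{CMC})$ by Proposition 7.6. ∎

**Proposition 8.2.** If $L\colon\mathsf{Alg}^w_O(\mathsf{CMC})\to\mathsf{Alg}_O(\mathsf{PrL})$ is essentially surjective, then $O$ is 1-truncated.

*Proof.* Fix a space of operations $Z=O(o_1,\dots,o_n;o)$. Let $X$ be the free $O$-algebra in spaces on points $x_i$ of colors $o_i$, and put $C=\mathcal P(X)$. By (1) and the Yoneda lemma, the map
$$Z\to C_o^{\simeq},\qquad\varphi\mapsto\varphi(x_1,\dots,x_n)$$
is an inclusion of connected components.

If $C\simeq LM$, this map factors through the groupoid of functors $\prod_iM^+_{o_i}\to M_o^+$ that preserve weak equivalences. So it is both injective and zero on $\pi_k$ for $k\ge2$, at every base point. Hence $Z$ is a 1-type. ∎

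## 9 A counterexample to the enriched conjecture

**Definition 9.1.** Let $V$ be the pentagon lattice $\{0,q,1,v,t\}$, with
$$0<q<1<t,\qquad0<v<t.$$
Give it the commutative product with unit $1$, absorbing element $0$, and
$$qq=q,\qquad qt=tt=t,\qquad qv=tv=v,\qquad vv=0.$$
Let $Qx$ be the largest element of $\{0,q,1\}$ below $x$. A morphism $x\to y$ is a weak equivalence if $Qx=Qy$, and a cofibration if $y=x\vee Qy$. Every morphism is a fibration.

**Proposition 9.2.** This defines a tractable, right proper, combinatorial symmetric monoidal model category with cofibrant unit that satisfies the monoid axiom. Its underlying quasicategory is the chain $\{0<q<1\}$ with the product $\min$.

*Proof.* The product is associative because $\{1,q,t\}$ is a monoid that fixes $v$, and any product containing $v$ twice is $0$.

Multiplication by $q$, $v$, and $t$ sends $(q,1,v,t)$ to $(q,q,v,t)$, $(v,v,0,v)$, and $(t,t,v,t)$, respectively. These maps are monotone, fix $0$, and preserve the only nontrivial joins $q\vee v=1\vee v=t$. So $V$ is a locally presentable closed symmetric monoidal category.

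The acyclic cofibrations are the identities. Every $x\to y$ factors as a cofibration $x\to x\vee Qy$ followed by a weak equivalence. Suppose a cofibration $x\to y$ maps to a weak equivalence $z\to w$. Then $Qy\le Qw=Qz\le z$, so $y=x\vee Qy\le z$. This proves the lifting axiom. The remaining model category axioms are immediate.

The cofibrations are generated by $0\to q$ and $0\to1$. The pushout product axiom holds because the set $\{0,q,1\}$ of cofibrant objects is closed under multiplication. The monoid axiom is trivial, and every object is fibrant. Weak equivalences between cofibrant objects are identities, which identifies $LV$. ∎

Let $C=\{0<1\}$ with the product $\min$. The map $LV\to C$ that sends $0$ and $q$ to $0$, and $1$ to $1$, preserves joins and products. It makes $C$ a presentable $LV$-module on which $q$ acts by zero.

**Theorem 9.3.** No $V$-model category $M$ has $LM\simeq C$ as $LV$-modules.

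*Proof.* Suppose that $M$ exists, and let $x\in M$ be cofibrant. Since $q$ acts by zero on $LM$, the map $\emptyset\to q\otimes x$ is an acyclic cofibration. Its pushout
$$v\otimes x\to(v\otimes x)\sqcup(q\otimes x)\cong t\otimes x$$
is therefore a weak equivalence. The inequality $1\le t$ gives a map $x\to t\otimes x$. So there is a morphism $x\to v\otimes x$ in the homotopy category.

Let $z\to v\otimes x$ be a cofibrant replacement, and apply the preceding paragraph to $z$. In the homotopy category we obtain
$$x\to v\otimes x\cong z\to v\otimes z\to v\otimes v\otimes x\cong\emptyset.$$
Thus every object of $LM$ maps to the initial object. This is false in $C$. ∎

**Remark 9.4.** The pushout of the weak equivalence $0\to v$ along $0\to q$ is $q\to t$, which is not a weak equivalence. So $V$ is not left proper, as Theorem 1.3 requires of any counterexample.

The inclusion of $\{0<q<1\}$, with its trivial model structure, into $V$ is a symmetric monoidal left Quillen equivalence. The conjecture holds for its source. Hence the validity of the enriched conjecture is not invariant under Quillen equivalences of the base.
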